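# Phaseless sampling of real splines: uniqueness at the critical density and a characterization of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Sun characterized the sets on which every nonseparable real cardinal spline is determined up to sign by its unsigned samples. In degree at least 2, such a set needs an infinite surplus over two points per unit length, in both directions. We show that splines vanishing at infinity need no surplus: a deficit of one point is allowed, and a deficit of two is not. This gives a sharp Kadec-type 1/4 theorem in every degree, with stable recovery of $f^2$ at density exactly 2. We also characterize the separated sets on which recovery of $|f|$ is Lipschitz stable.

## 1. Introduction

Fix $m\ge1$. Let $\varphi_m=\chi_{[0,1]}*\dots*\chi_{[0,1]}$ ($m+1$ factors) and $B_j=\varphi_m(\cdot-j)$. Let $V$ be the space of all real splines $f=\sum_{j\in\mathbb Z}c_j(f)B_j$. We write $V^c\subset V^0\subset V^\infty$ for the subspaces of splines that have compact support, tend to $0$ at $\pm\infty$, and are bounded, respectively. The usual shift-invariant spaces $V\cap L^p$, $p<\infty$, lie in $V^0$.

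A spline $f$ is *separable* if $f=f_1+f_2$ with $f_1,f_2\in V\setminus\{0\}$ and $f_1f_2\equiv0$. A set $E$ is a *phaseless sampling set* for $W\subset V$ if $g=\pm f$ whenever $f,g\in W$, $f$ is nonseparable, and $|f|=|g|$ on $E$.

All sampling sets below are locally finite. A set is *separated* if the distances between its points are bounded below by a positive number. Its lower Beurling density is
$$D^-(E)=\liminf_{r\to\infty}\ \inf_x \frac{\#(E\cap[x,x+r])}{r}.$$

### Known results

Sun [1, Theorem 1.3 and Lemma 4.1] proved that for $m\ge2$ a set $E$ is a phaseless sampling set for $V$ if and only if

- **(P1)** $\#(E\cap(a,b))\ge2(b-a)-1$ for all integers $a<b$;
- **(P2)** $\#(E\cap[0,n])-2n\to\infty$ and $\#(E\cap[-n,0])-2n\to\infty$ as $n\to\infty$.

In particular, every lattice $\frac12\mathbb Z+\beta$ fails. Sun also treated $m=1$ and bounded intervals, and extended the latter result to arbitrary knots [2]. The global problem with arbitrary knots is the subject of Li, Liu and Zhang [3], which I have not been able to consult.

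The stability results known to me use sampling rates that grow with the degree. Chen, Cheng, Q. Sun and Wang [4] use rates larger than $m+1$. The results for general generators in [5, 6] use sets that allow sign retrieval on small open sets separately, which takes $2m+1$ points on one knot interval. Linear recovery of $|f|^2$ for complex splines requires rate $m+1$ [2].

For the Gaussian generator, density greater than 2 suffices (Gröchenig [7], extended to Gaussian-type generators by Romero [8]). Baranov, Belov and Gröchenig [9] reach density exactly 2 for the Gaussian. There $f^2$ belongs to a shift-invariant space with step $1/2$, and complex analysis applies. Neither tool is available for splines of general degree.

### New results

Fix $0<\theta<1/2$ and put
$$Y=\{k\pm\theta:k\in\mathbb Z\},\qquad \sigma(I)=\#(E\cap I)-\#(Y\cap I).$$
Condition (P1) says that $\sigma((a,b))\ge-1$ for integers $a<b$. Our first theorem only asks that this inequality persist when the endpoints go to infinity.

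**Theorem 1.** Let $m\ge1$. Suppose that $E$ satisfies (P1) and that, for some $\theta$ and every integer $a$,
$$\liminf_{t\to\infty}\sigma((a,t])\ge-1,\qquad \liminf_{s\to-\infty}\sigma((s,a))\ge-1,\qquad \liminf_{\substack{s\to-\infty\\ t\to\infty}}\sigma((s,t])\ge-1. \tag{1}$$
If $f,g\in V$, $f^2-g^2\to0$ at $\pm\infty$, and $|f|=|g|$ on $E$, then $|f|=|g|$ on $\mathbb R$. In particular, $E$ is a phaseless sampling set for $V^0$.

Condition (P1) is necessary even for $V^c$. The theorem is false if the last $-1$ in (1) is replaced by $-2$.

Sun's condition (P2) says that all the lower limits in (1) equal $+\infty$. For decaying splines, Theorem 1 lowers $+\infty$ to $-1$.

The second theorem strengthens uniqueness to Lipschitz stability, under a necessary and sufficient condition that does not depend on the degree.

**Theorem 2.** Let $m\ge2$ and let $E$ be separated. The following are equivalent.

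(a) $D^-(E)>2$, and there is $\delta\in(0,1/2)$ such that
$$\#(E\cap(a+\delta,b-\delta))\ge2(b-a)-1\quad\text{for all integers }a<b. \tag{U}$$

(b) There are $C,R$ such that for all $f,g\in V$ and $k\in\mathbb Z$,
$$\min_\pm\ \max_{[k,k+1]}|f\pm g|\le C\max_{x\in E,\ |x-k|\le R}\big||f(x)|-|g(x)|\big|.$$

(c) For every $p\in[1,\infty]$ there is $C$ such that for all $f,g\in V$,
$$\big\||f|-|g|\big\|_{L^p(\mathbb R)}\le C\,\big\||f|-|g|\big\|_{\ell^p(E)}. \tag{2}$$

(d) For some $p\in[1,\infty]$ and some $C$, inequality (2) holds for all $f,g\in V^c$.

The implications (a)⇒(b)⇒(c) also hold for $m=1$.

Thus, for $m\ge2$, recovery of $|f|$ is never Lipschitz stable at density 2. Recovery of $f^2$ can be. Let $(y_n)_{n\in\mathbb Z}$ enumerate $Y$ in increasing order.

**Theorem 3.** Let $m\ge1$, and let $E=\{x_n:n\in\mathbb Z\}$ with the $x_n$ distinct.

(i) If $y_n\le x_n\le y_{n+1}$ for all $n$, then $E$ is a phaseless sampling set for $V^0$.

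(ii) Suppose $y_n+\eta\le x_n\le y_{n+1}-\eta$ for all $n$, where $\eta>0$. There are $C,\gamma>0$, depending only on $m,\theta,\eta$, such that
$$|f(t)^2-g(t)^2|\le C\sup_{x\in E}e^{-\gamma|x-t|}\,|f(x)^2-g(x)^2|\qquad(t\in\mathbb R) \tag{3}$$
for all $f,g\in V$ with $f^2-g^2=O(e^{\gamma|x|})$. For such pairs and $1\le p\le\infty$,
$$\|f^2-g^2\|_{L^p(\mathbb R)}\le C'\|f^2-g^2\|_{\ell^p(E)}.$$
Every nonseparable $f=O(e^{\gamma|x|/2})$ is determined up to sign, among all splines in $V$, by its unsigned samples on $E$.

(iii) The set $Y$ is not a phaseless sampling set for $V^\infty$. For every $\eta>0$, some set with $|x_n-y_n|<\eta$ for all $n$ is not a phaseless sampling set for $V^0$.

Taking $\theta=1/4$ gives a sharp 1/4 theorem. For distinct points, the condition $\sup_n|x_n-n/2|\le d$ guarantees sign retrieval

- in $V^0$ if and only if $d\le1/4$;
- in $V^\infty$ if and only if $d<1/4$.

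For example, in every degree, the values $|f(n/2)|$ determine each nonseparable spline of polynomial growth up to sign.

**Corollary 4.** Let $m\ge2$ and $E=\Gamma+\mathbb Z$ with $\Gamma\subset[0,1)$ finite.

- $E$ is a phaseless sampling set for $V^0$ if and only if $\#\Gamma\ge2$.
- $E$ is a phaseless sampling set for $V^\infty$ if and only if $\#\Gamma\ge3$, or $\Gamma$ consists of two points whose sum is not $1$.
- Inequality (2) holds if and only if $\#\Gamma\ge3$.

For general sets, we do not claim that (1) is necessary for $V^0$.

**Methods and credit.** Theorem 1 combines a way of moving zeros of a spline without enlarging any coefficient (§3) with a telescoping identity for products (§4). The substitution $f\pm g$ is standard [10]. The reduction of sign changes in Lemma 8 is in the spirit of de Boor, Friedland and Pinkus [11], and its last step is a form of Goodman's zero bound [12]. Lemma 11 localizes the symmetry of periodized products; periodized squares of splines are studied in [13]. Lemma 6 is essentially in [1], and Lemma 12 is a quantitative relative of [1, Lemma 3.2]. Passing to limits of translates is Beurling's method. The bounded counterexample in Theorem 3(iii) appears for $m=1$ in [4].

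## 2. Preliminaries

We call $(k,k+1)$ *cell $k$*. We use the following classical facts [14, Chapter 4].

- **(B1)** $B_j$ is positive on $(j,j+m+1)$ and zero elsewhere. Also $\sum_jB_j=1$ and $\varphi_m(m+1-x)=\varphi_m(x)$. On cell $k$, the functions $B_{k-m},\dots,B_k$ form a basis of the polynomials of degree at most $m$.
- **(B2)** If $t_1<\dots<t_r$ and $j_1<\dots<j_r$, then $\det[B_{j_l}(t_i)]\ge0$. The determinant is positive exactly when all diagonal entries are positive.
- **(B3)** A spline in $V^c$ has no more sign changes than its coefficient sequence, zeros being ignored.

Put $\|u\|_k=\max_{k-m\le j\le k}|c_j(u)|$. By (B1), this is comparable to each $L^p$ norm of $u$ on cell $k$. A product of nonzero polynomials is nonzero, so compactness also gives
$$\|u\|_k\|v\|_k\asymp\max_{[k,k+1]}|uv|, \tag{4}$$
with constants depending only on $m$.

Write $w\preceq u$ if $|c_j(w)|\le|c_j(u)|$ for all $j$. The set $\{w:w\preceq u\}$ is sequentially compact under coefficientwise convergence, which implies locally uniform convergence. By (4), if $u'\preceq Cu$ and $v'\preceq Cv$, then $u'v'$ is bounded, or tends to $0$ at $\pm\infty$, whenever $uv$ does.

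Let
$$\Omega(u)=\bigcup_{c_j(u)\ne0}(j,j+m+1).$$
The spline $u$ vanishes outside $\Omega(u)$ and is a nonzero polynomial on each cell inside it. If $J$ is a component of $\Omega(u)$, then $u\chi_J$ is a spline, obtained by setting some coefficients to zero.

We repeatedly substitute $u=f+g$ and $v=f-g$. Then
$$f^2-g^2=uv,\qquad \big||f|-|g|\big|=\min(|u|,|v|).$$

**Lemma 5.** Let $W$ be $V^c$, $V^0$, $V^\infty$ or $V$. Then $E$ is a phaseless sampling set for $W$ if and only if every product $uv$ with $u,v\in W$ that vanishes on $E$ vanishes identically.

*Proof.* If $(f+g)(f-g)\equiv0$ and $f$ is nonseparable, the decomposition $f=\frac12(f+g)+\frac12(f-g)$ forces $g=\pm f$. This proves sufficiency.

Conversely, suppose $uv|_E=0$ and $(uv)(t)\ne0$. Restrict $u$ and $v$ to the components of $\Omega(u)$ and $\Omega(v)$ containing $t$. Choose $\rho\ne0$, outside a countable set, so that no coefficient cancels in $f=u+\rho v$. Then $\Omega(f)$ is an interval.

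A separation $f=f_1+f_2$ would split $\Omega(f)$ into the disjoint nonempty open sets $\Omega(f_1)$ and $\Omega(f_2)$. So $f$ is nonseparable. But $g=u-\rho v$ satisfies $g\neq\pm f$ and $|g|=|f|$ on $E$. ∎

**Lemma 6.** If (P1) fails, there are $u,v\in V^c$ with $uv|_E=0$ and $uv\not\equiv0$.

*Proof.* Take a shortest integer interval $(a,b)$ containing at most $2(b-a)-2$ points of $E$. If $b=a+1$, use $u=B_a$ and $v=B_{a-m}$.

Otherwise, for each integer $c\in(a,b)$, the inequality in (P1) holds on $(a,c)$ and on $(c,b)$. Both must be equalities, and $c\notin E$. So the two end cells contain one point each and the other cells contain two. Label these points $z_i\in(i,i+1)$ for $a<i<b$, and $z_i'\in(i,i+1)$ for $a\le i<b-1$.

Since $B_i(z_i)>0$ and $B_{i-m+1}(z_i')>0$, (B2) gives splines
$$u=B_a+\sum_{a<j<b}\alpha_jB_j,\qquad v=B_{a-m}+\sum_{a-m<j<b-m}\beta_jB_j$$
with $u(z_i)=0$ and $v(z_i')=0$ for all $i$. Their product vanishes outside $(a,b)$ and is not identically zero on cell $a$. ∎

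## 3. Moving zeros without enlarging coefficients

**Lemma 7.** If $Z\subset\Omega(u)$ is a finite set of zeros of $u$, then the rows of $[B_j(z)]_{z\in Z,\ c_j(u)\ne0}$ are linearly independent.

*Proof.* Suppose $Z_0$ indexes a minimal dependent set of rows, and let $q=\#Z_0$. These rows have rank $q-1$. Let $J$ be the set of columns that do not vanish identically on $Z_0$. It is nonempty, and $(c_j(u))_{j\in J}$ is a nonzero null vector. Hence $\#J\ge q$.

Each proper subset of $Z_0$ is independent, so it has at least as many nonzero columns as rows. Hall's marriage theorem therefore assigns distinct indices $j(z)\in J$ to the points of $Z_0$, with $z\in(j(z),j(z)+m+1)$. These intervals have equal length, so the increasing rearrangement of the assignment has the same property. Now (B2) gives a nonzero $q\times q$ minor, a contradiction. ∎

For a set $Z$, let $n_Z(t,x)$ be the number of its points strictly between $t$ and $x$.

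**Lemma 8 (prescribing signs).** Let $Z$ be a locally finite set of zeros of $u\in V$, and let $u(t)\ne0$. There is $w\preceq u$ with $w(t)=u(t)$, $w|_Z=0$, and
$$(-1)^{n_Z(t,x)}\,w(t)\,w(x)\ge0\qquad(x\in\mathbb R). \tag{5}$$

*Proof.* It suffices to treat finite $Z$: apply that case to $Z\cap[-N,N]$ and take a subsequential limit.

Among the splines $w\preceq u$ that agree with $u$ on $Z\cup\{t\}$, choose one minimizing $\sum_j|c_j(w)|$. Only finitely many coefficients affect these values, so a minimizer exists and lies in $V^c$. The set $\Omega(w)$ is an interval, since otherwise we could keep only the component containing $t$. Put $Z_0=Z\cap\Omega(w)$ and $q=\#Z_0$.

*The coefficients of $w$ have at most $q$ sign changes.* Otherwise, choose $j_0<\dots<j_{q+1}$ at which they strictly alternate. Consider the $(q+1)\times(q+2)$ matrix $[B_{j_l}(x)]$, with rows $x\in Z_0\cup\{t\}$ in increasing order.

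This matrix has a nonzero null vector $\lambda$ with $(-1)^l\lambda_l\ge0$. To see this, take the least $r$ for which the first $r+1$ columns are dependent. The case $r=0$ is trivial. If $r>0$, choose $r$ rows on which the first $r$ columns are independent. The dependence is then given by the signed maximal minors of the resulting $r\times(r+1)$ matrix. These weakly alternate by (B2).

Subtract from $w$ a small multiple, of suitable sign, of $\sum_l\lambda_lB_{j_l}$. This enlarges no coefficient and strictly decreases $\sum_j|c_j(w)|$. It preserves the values on $Z_0\cup\{t\}$ and outside $\Omega(w)$. This contradicts minimality.

*The zeros of $w$.* Suppose $w$ has $r_1$ zeros in $\Omega(w)$ at which it changes sign, and $r_2$ at which it does not. Then $r_1+r_2\ge q$. By Lemma 7, there is a combination $h$ of the $B_j$ with $c_j(w)\ne0$ whose sign at each of the latter $r_2$ zeros is opposite to the nearby sign of $w$.

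For small $\varepsilon>0$, the spline $w+\varepsilon h$ has at least $r_1+2r_2$ sign changes and the same coefficient signs as $w$. By (B3), $r_1+2r_2\le q$. Thus $r_2=0$ and $r_1=q$. The zeros of $w$ in the interval $\Omega(w)$ are therefore exactly the points of $Z_0$, and all are sign changes. Since $w=0$ outside $\Omega(w)$, (5) follows. ∎

**Lemma 9 (moving zeros outward).** Let $u,Z,t$ be as in Lemma 8. Let $Z'$ be locally finite and let $\tau:Z'\to Z$ be strictly increasing. Suppose each $\tau(z')$ lies between $t$ and $z'$, with $\tau(z')=z'$ allowed. Then there is $w\preceq u$ with $w(t)=u(t)$ and $w|_{Z'}=0$.

*Proof.* First we move one zero. Let $z\in Z$ lie strictly between $t$ and $z'$. Apply Lemma 8 to $Z$ and to $Z\setminus\{z\}$, obtaining $w_1$ and $w_2$. By (5), $w_1(z')w_2(z')\le0$. Hence some convex combination $w$ of $w_1,w_2$ vanishes at $z'$. It also satisfies $w\preceq u$, $w(t)=u(t)$, and $w=0$ on $Z\setminus\{z\}$.

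For finite $Z'$, move the zeros $\tau(z')$ to $z'$ one at a time, starting with the outermost on each side of $t$. In this order, no zero already placed is moved again. The general case follows by compactness. ∎

**Lemma 10 (removing a zero).** Let $Z$ be a locally finite set of zeros of $u$. Let $Q$ be a cell on which $u\not\equiv0$, and let $y\in Q\setminus Z$. There is $w\preceq u$ with $w|_Z=0$ and $w(y)\ne0$.

*Proof.* Let $\mathcal K(S)$ be the linear space of splines $w$ with $w|_S=0$ and $w\preceq Cu$ for some $C$. Suppose every element of $\mathcal K(Z)$ vanishes at $y$.

The space of restrictions $\mathcal K(Z)|_Q$ is nonzero and finite-dimensional. Adding to $Z$ a point of $Q$ at which not all its elements vanish lowers its dimension by one. After finitely many such steps, we have $S\supset Z$ with $y\notin S$ and $\dim\mathcal K(S)|_Q=1$.

Choose $w\in\mathcal K(S)$ and $t\in Q$ with $w(t)\ne0$. Apply Lemma 8 to $w$, once with $S$ and once with $S\cup\{y\}$. Both resulting splines lie in $\mathcal K(S)$ and agree with $w$ at $t$. Hence both equal $w$ on $Q$. By (5), their product is nonpositive on the part of $Q$ beyond $y$, as seen from $t$. So $w$ vanishes on a subinterval of $Q$, contradicting $w(t)\ne0$.

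Thus some element of $\mathcal K(Z)$ is nonzero at $y$. A small multiple of it has the required properties. ∎

## 4. Proof of Theorem 1

**Lemma 11.** For $u,v\in V$ there are numbers $F_k$ with $|F_k|\le C_m\|u\|_k\|v\|_k$ and
$$F_{k+1}-F_k=(uv)(k+\theta)-(uv)(k+1-\theta)\qquad(k\in\mathbb Z).$$

*Proof.* By (B1), the product $\psi_{ij}=B_iB_j$ satisfies $\psi_{ij}(i+j+m+1-x)=\psi_{ij}(x)$. Hence
$$\sum_{l\in\mathbb Z}\big[\psi_{ij}(l+\theta)-\psi_{ij}(l+1-\theta)\big]=0.$$
Let $\beta_k(i,j)$ be the part of this sum with $l<k$. It is bounded in terms of $m$. If $\max(i,j)\ge k$, all its terms vanish. If $\min(i,j)+m+1\le k$, it equals the full sum. So $\beta_k(i,j)=0$ unless $k-m\le i,j<k$. Take
$$F_k=\sum_{i,j}c_i(u)\,c_j(v)\,\beta_k(i,j).\qquad∎$$

Say that $uv$ *alternates on $Y$* if it is nonnegative on one of the cosets $\mathbb Z+\theta$, $\mathbb Z-\theta$ and nonpositive on the other. In that case $(F_k)$ is monotone and
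$$|F_{k+1}-F_k|=|(uv)(k+\theta)|+|(uv)(k+1-\theta)|.$$
By (4), we obtain two consequences.

- **(A1)** If $uv$ alternates on $Y$ and tends to $0$ at $\pm\infty$, then $uv|_Y=0$.
- **(A2)** If $uv$ alternates on $Y$ and is bounded, then $\sum_{y\in Y}|(uv)(y)|<\infty$.

Call $(u,v)$ a *null pair* for a set $S$ if $uv|_S=0$, $uv\not\equiv0$, and $uv\to0$ at $\pm\infty$. Suppose that $E$ satisfies (P1) and (1) and has a null pair. We derive a contradiction. After an integer translation, $uv\not\equiv0$ on cell $0$.

For a locally finite set $S$, let $N_S$ be a right-continuous integer-valued function with $N_S(t)-N_S(s)=\#(S\cap(s,t])$. Put
$$\Delta=N_E-N_Y,\qquad M_-=\limsup_{s\to-\infty}\Delta(s),\qquad M_+=\liminf_{t\to\infty}\Delta(t).$$
The hypotheses say that, for integers $a<b$, each of $\Delta(b-)$ and $M_+$ is at least $\max\{\Delta(a),M_-\}-1$. Therefore
$$\ell=\max\Big\{M_-,\ \sup_{k\in\mathbb Z,\,k\le0}\Delta(k)\Big\}$$
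is a finite integer, and $M_+\ge\ell-1$. Since $Y$ contains no integer,
$$\Delta(k-)\le\Delta(k)\le\ell\quad(k\le0),\qquad \Delta(k)\ge\Delta(k-)\ge\ell-1\quad(k\ge1).$$
The hypotheses with $b=0$ also give $\Delta(0)\ge\ell-1$. As $\Delta$ is integer-valued, there is an integer $K\ge1$ with $\Delta\le\ell$ on $(-\infty,-K]$ and $\Delta\ge\ell-1$ on $[K,\infty)$.

**Step 1: moving finitely many points within their cells.** Let $z\in E$ lie in a cell $Q$. We claim that for all but finitely many $z'\in Q$, the set $(E\setminus\{z\})\cup\{z'\}$ has a null pair whose product is not identically zero on cell $0$.

This is clear if $uv\equiv0$ on $Q$. Otherwise, say $u(z)=0$. Lemma 10 gives $w\preceq u$ with $w(z)\ne0$ that vanishes at all other zeros of $u$ in $E$. On $Q$, the ratio $u/w$ is a nonconstant rational function. Replace $u$ by $u-\rho w$, where $\rho=u(z')/w(z')$. At most one value of $\rho$ makes this spline vanish identically on cell $0$, so only finitely many $z'$ must be excluded. The decay of the product is preserved because $u-\rho w\preceq(1+|\rho|)u$. This proves the claim.

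For $0\le k<K$, move the points of $E$ in cell $k$ to distinct points of $(k,k+\theta)$. On that cell, $\Delta$ now first increases and then decreases. Hence
$$\Delta\ge\min\{\Delta(k),\Delta((k+1)-)\}\ge\ell-1\quad\text{on cell }k.$$
For $-K\le k<0$, move the points in cell $k$ to distinct points of $(k+1-\theta,k+1)$. There $\Delta$ first decreases and then increases, so $\Delta\le\ell$ on the cell.

Keep the notation $E,\Delta,u,v$ for the modified objects. Choose $t>0$ so small that $(0,t]$ misses $E\cup Y$ and $(uv)(t)\ne0$. Then
$$\Delta\le\ell\ \text{ on }(-\infty,t],\qquad \Delta\ge\ell-1\ \text{ on }[t,\infty). \tag{6}$$

**Step 2: moving outward to a set that interlaces $Y$.** Define
$$N'=\min\big\{N_Y+\ell,\ \max\{N_E,\ N_Y+\ell-1\}\big\}.$$
This is a nondecreasing right-continuous step function. Its jumps have size $1$ and lie in $E\cup Y$. Let $E'$ be its set of jumps.

By (6), $N'\ge N_E$ on $(-\infty,t]$ and $N'\le N_E$ on $[t,\infty)$. So on each side of $t$, the $i$-th point of $E$ is at least as close to $t$ as the $i$-th point of $E'$. This defines a map $\tau:E'\to E$ as in Lemma 9.

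Apply that lemma to $u$ with the set $\{z'\in E':u(\tau(z'))=0\}$, and to $v$ with the rest of $E'$. We obtain a null pair for $E'$, again denoted $(u,v)$.

The function $N'-N_Y$ takes only the values $\ell-1$ and $\ell$. It jumps down at each point of $Y\setminus E'$, so it equals $\ell-1$ there. Thus for $y<y'$ in $Y\setminus E'$ we have $\#(E'\cap(y,y'))=\#(Y\cap(y,y'])$. Consequently,
$$n_{E'}(y,y')\text{ is even}\iff y'-y\in\mathbb Z\qquad(y,y'\in Y\setminus E'). \tag{7}$$

**Step 3: the contradiction.** Suppose first that $(uv)(y)\ne0$ for some $y\in Y$. Partition $E'$ into a set of zeros of $u$ and a set of zeros of $v$. Apply Lemma 8 to each spline with base point $y$. The new product tends to $0$, vanishes on $E'$, and is nonzero at $y$. By (5) and (7), it alternates on $Y$. This contradicts (A1).

Suppose instead that $uv|_Y=0$. Choose $y\in Y$ in a cell on which $uv\not\equiv0$. Apply Lemma 10 to each of $u$ and $v$, retaining its zeros in $Y\setminus\{y\}$. The new product tends to $0$ and is nonzero at exactly one point of $Y$. This also contradicts (A1).

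Hence $E$ has no null pair. With $u=f+g$ and $v=f-g$, this is the first assertion of Theorem 1. Lemma 5 gives the statement about $V^0$. Lemmas 5 and 6 give the necessity of (P1). Sharpness of the constant is proved in §6. ∎

## 5. Proof of Theorem 2

### Sufficiency

In this subsection $m\ge1$. Decreasing $\delta$ preserves (U), so we may assume that distinct points of $E$ are more than $2\delta$ apart. For $S\subset E$ and integers $a<b$, write
$$S(a,b)=\#(S\cap(a+\delta,b-\delta)).$$

**Lemma 12.** For every $L$ there is $C_0=C_0(m,\delta,L)\ge1$ with the following property. Let $0<b-a\le2L$, $\varepsilon\geq0$, and let $u\in V$ satisfy $|u|\le\varepsilon$ on $S\subset E$. Suppose that at most $S(a,b)$ of the coefficients $c_{a-m}(u),\dots,c_{b-1}(u)$ exceed $\varepsilon$ in modulus. Then $\|u\|_k\le C_0\varepsilon$ for some $a\le k<b$.

*Proof.* Put $I(a,b)=\{j:a-m\le j<b,\ |c_j(u)|>\varepsilon\}$. Replace $(a,b)$ by a shortest integer subinterval satisfying $S(a,b)\ge\#I(a,b)$. If $I(a,b)$ is empty, we are done. Otherwise write $I(a,b)=\{j_1<\dots<j_q\}$ and choose $s_1<\dots<s_q$ in $S\cap(a+\delta,b-\delta)$. We claim that
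$$j_r+\delta<s_r<j_r+m+1-\delta\qquad(1\le r\le q).$$

If $s_r\le j_r+\delta$, then $a<j_r<b$ and the points $s_1,\dots,s_{r-1}$ lie below $j_r-\delta$. So $S(a,j_r)\ge r-1=\#I(a,j_r)$, contradicting minimality. If $s_r\ge e-\delta$ with $e=j_r+m+1$, then similarly $a<e<b$ and $S(e,b)\ge q-r=\#I(e,b)$, again a contradiction.

Up to integer translation, there are finitely many possible index sets. For each one, the points range within the compact set defined by
$$s_r\in[j_r+\delta,\ j_r+m+1-\delta],\qquad s_{r+1}-s_r\ge2\delta.$$
By (B2), the matrices $[B_{j_l}(s_r)]$ therefore have uniformly bounded inverses. The coefficients not indexed by $I(a,b)$ contribute at most $\varepsilon$ to $|u(s_r)|$, so $|\sum_lc_{j_l}(u)B_{j_l}(s_r)|\le2\varepsilon$. This bounds all the $c_{j_l}(u)$ by $C_0\varepsilon$. ∎

**Proposition 13.** Let $E$ be separated, satisfy (U), and have $D^-(E)>2$. There are $C,R$ such that for all $u,v\in V$ and $k\in\mathbb Z$,
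$$\min(\|u\|_k,\|v\|_k)\le C\max_{x\in E,\ |x-k|\le R}\min(|u(x)|,|v(x)|), \tag{8}$$
$$\|u\|_k\|v\|_k\le C^2\max_{x\in E,\ |x-k|\le R}|(uv)(x)|. \tag{9}$$
For $u=v$, inequality (8) holds without the assumption $D^-(E)>2$.

*Proof.* Choose an integer $L$ such that $E(a,a+L)\ge2(L+m)-1$ for all $a$, and put $R=L+1$. Let $\varepsilon$ be the maximum on the right of (8). Put $S_u=\{x\in E:|u(x)|\le\varepsilon\}$ and define $S_v$ likewise. These two sets cover $E\cap[k-R,k+R]$.

Call cell $i$ *$A$-good* if $\min(\|u\|_i,\|v\|_i)\le A\varepsilon$. For $(a,b)=(k-L,k)$ and for $(a,b)=(k+1,k+1+L)$, one of $S_u(a,b)$, $S_v(a,b)$ is at least $L+m$. By Lemma 12, each of these intervals contains a $C_0$-good cell.

Now suppose that cells $a-1$ and $b$ are $A$-good, where $A\ge1$ and $k-L<a\le k<b\le k+L$. Let $q_u$ and $q_v$ count the coefficients of $u$ and $v$ with index in $[a-m,b-1]$ and modulus greater than $A\varepsilon$. Cell $a-1$ controls the first $m$ of these coefficients for one spline. Cell $b$ controls the last $m$ for one spline.

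If the two blocks belong to the same spline and overlap, then $q_u=0$ or $q_v=0$. Otherwise $q_u+q_v\le2(b-a)$, while (U) gives
$$S_u(a,b)+S_v(a,b)\ge2(b-a)-1.$$
In either case, $q_u\le S_u(a,b)$ or $q_v\le S_v(a,b)$. Lemma 12 then gives a $C_0A$-good cell inside $(a,b)$.

If that cell is not cell $k$, use it in place of the bounding cell on the same side of $k$, and repeat. After at most $2L$ steps we reach cell $k$. This proves (8) with $C=C_0^{2L+1}$.

If $u=v$, then $S_u$ contains all of $E\cap[k-R,k+R]$. The first step then needs only $E(a,a+L)\ge L+m$, which (U) gives for $L=m+1$.

For (9), we may assume that the left side is nonzero. Replace $(u,v)$ by $(\lambda u,v/\lambda)$ so that $\|u\|_k=\|v\|_k$. Square (8) and use $\min(|u|,|v|)^2\le|uv|$. ∎

Inequality (8) gives (a)⇒(b). Summing $p$-th powers over the cells, or taking the supremum, gives (b)⇒(c). The implication (c)⇒(d) is trivial.

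### Necessity

Let $m\ge2$ and assume (d), that is,
$$\|\min(|u|,|v|)\|_{L^p}\le C\,\|\min(|u|,|v|)\|_{\ell^p(E)}\qquad(u,v\in V^c). \tag{10}$$
The same inequality holds for all integer translates of $E$.

**Step 1: intervals of a fixed length.** For each integer $l\ge1$, some $\delta>0$ makes (U) hold for all intervals with $b-a=l$.

Otherwise there are integers $a_n$ such that $E-a_n$ has at most $2l-2$ points in $(1/n,l-1/n)$. Since $E$ is separated, a subsequence of these translates converges locally to a separated, possibly empty, set $E^*$. This set has at most $2l-2$ points in $(0,l)$. Take $u,v$ from Lemma 6 for $E^*$. Then $\min(|u|,|v|)$ is a nonzero, continuous, compactly supported function whose $\ell^p(E-a_n)$ norm tends to $0$. This contradicts (10).

In particular, (P1) holds.

**Step 2: $D^-(E)>2$.** Suppose not. For every integer $L\ge1$, some integer interval $(a,a+L]$ contains at most $2L$ points of $E$, since otherwise $D^-(E)\ge2+1/L$. Take $L$ large and translate so that $a=0$. All implied constants below are independent of $L$.

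Put $n=L-m$. By (P1), we can choose $z_i\in E\cap(i,i+1)$ for $2\le i\le n-1$. Let $T$ be the set of the remaining points of $E\cap(0,L)$. Then $\#T\le L+m+2$.

Fix $\xi\in T\cap(2,n)$, and list $\xi$ and the $z_i$ as $s_1<\dots<s_{n-1}$. Then $r<s_r<r+2$. Because $m\ge2$, both $B_{r-1}(s_r)$ and $B_r(s_r)$ are positive. By (B2), every maximal minor of the $(n-1)\times n$ matrix $[B_j(s_r)]$, $0\le j<n$, is nonzero. So its null vector has no zero entry. This gives $v\in V^c$ that vanishes at all the $s_r$ and has $\Omega(v)=(0,L)$.

Apply (10) to $(u,\lambda v)$ and let $\lambda\to\infty$. We obtain
$$\|u\|_{L^p(0,L)}\le C\|u\|_{\ell^p(T\setminus\{\xi\})}\qquad(u\in V^c,\ \xi\in T\cap(2,n)). \tag{11}$$

By (P1), each integer interval of length $2$ inside $(2,n)$ meets $T$. So for large $L$ there are $\xi_1,\xi_2,\xi_3\in T\cap(2,n)$ at mutual distances at least $L/4$.

The span of $B_{-m},\dots,B_{L-1}$ has dimension $L+m$. It therefore contains a nonzero $u$ vanishing on $T\setminus\{\xi_1,\xi_2,\xi_3\}$. By (11), $u$ does not vanish at all three of the $\xi_i$. Relabel and scale so that $u(\xi_1)=1=\max_i|u(\xi_i)|$. Then (11) shows that the sequence $(\|u\|_k)_{0\le k<L}$ has $\ell^p$ norm $O(1)$.

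Put $\omega(x)=\max\{0,\,1-4|x-\xi_1|/L\}$ and $w=\sum_j\omega(j)c_j(u)B_j$. On $[k,k+1]$,
$$|w-\omega u|\le\frac{4(m+1)}{L}\,\|u\|_k.$$
The function $\omega u$ vanishes on $T\setminus\{\xi_1\}$, and $T$ is separated. Hence $\|w\|_{\ell^p(T\setminus\{\xi_1\})}=O(1/L)$. By (11) and the equivalence of norms on a cell, $w(\xi_1)=O(1/L)$. But the displayed estimate also gives $w(\xi_1)=1+O(1/L)$. This is a contradiction for large $L$.

Finally, $D^-(E)>2$ gives (U) with $\delta=1/4$ for all sufficiently long intervals. Step 1 handles the finitely many remaining lengths. This proves (a). ∎

## 6. Proofs of Theorem 3 and Corollary 4

### Part (i)

An interval containing $r$ points of $Y$ contains at least $r-1$ points of $E$. So $\sigma(I)\ge-1$ for every bounded interval $I$, and Theorem 1 applies.

### Part (ii)

Let $\mathcal S$ be the family of sets satisfying the hypothesis with the given $\theta$ and $\eta$. It is invariant under integer translations and sequentially compact under convergence of each $x_n$. Its members are separated and satisfy (U) with any $\delta<\theta$.

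**Claim.** If $E\in\mathcal S$, and $uv$ is bounded and vanishes on $E$, then $uv\equiv0$.

Suppose $(uv)(t)\ne0$. Partition $E$ into zeros of $u$ and zeros of $v$, and apply Lemma 8 to both splines. The new product is still bounded, zero on $E$, and nonzero at $t$. It alternates on $Y$, because exactly one point of $E$ lies between consecutive points of $Y$. By (A2), it tends to $0$ along $E\cup Y$.

The set $E\cup Y$ is separated, satisfies (U), and has density $4$. By (9), the product tends to $0$ at $\pm\infty$. This contradicts Theorem 1 and proves the claim.

**Proof of (3).** Suppose that for every $n$, inequality (3) fails with $C=n$ and $\gamma=1/n$. Then there are $E_n\in\mathcal S$, points $t_n$ and products $h_n=u_nv_n$ with
$$0<M_n:=\sup_{x\in\mathbb R}e^{-|x-t_n|/n}|h_n(x)|<\infty,\qquad \sup_{x\in E_n}e^{-|x-t_n|/n}|h_n(x)|\le M_n/n.$$
Choose $s_n$ at which the weighted value is at least $M_n/2$. After an integer translation and a scaling, $s_n\in[0,1]$ and $|h_n(s_n)|=1$. The triangle inequality gives
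$$|h_n(x)|\le2e^{|x-s_n|/n}\quad(x\in\mathbb R),\qquad |h_n(x)|\le\tfrac2n\,e^{|x-s_n|/n}\quad(x\in E_n). \tag{12}$$

Rescale the two factors, keeping their product, so that $\|u_n\|_0=\|v_n\|_0$. These numbers are bounded, by (4) and (12). Pass to a subsequence along which $s_n\to s$, $E_n\to E^*\in\mathcal S$, and every coefficient of $u_n$ and $v_n$ converges in $[-\infty,\infty]$.

Let $J\supset[0,1]$ be the largest interval made of closed cells $k$ for which both $\|u_n\|_k$ and $\|v_n\|_k$ stay bounded. Define $u$ and $v$ by taking the limiting coefficients for those $B_j$ that are not identically zero on $J$, and zero coefficients otherwise. Then $u_n\to u$ and $v_n\to v$ locally uniformly on $J$.

If $J$ has a finite right endpoint $b$, then one factor blows up on cell $b$, say $\|u_n\|_b\to\infty$. By (4) and (12), $\|v_n\|_b\to0$. So $c_j(v)=0$ for all $j\ge b-m$, and $v=0$ on $[b,\infty)$. A finite left endpoint is treated in the same way.

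Thus $uv$ vanishes outside the interior of $J$. By (12), $|uv|\le2$ everywhere and $uv=0$ on $E^*$. But $|(uv)(s)|=1$, contradicting the claim. This proves (3).

**Consequences.** The $L^\infty$ estimate is immediate. For $p<\infty$, raise (3) to the power $p$, bound the supremum by the sum over $E$, and integrate in $t$.

Finally, let $f=O(e^{\gamma|x|/2})$, and let $g\in V$ satisfy $|g|=|f|$ on $E$. Inequality (8) with $u=v=g$ shows that $g=O(e^{\gamma|x|/2})$. By (3), $f^2=g^2$. If $f$ is nonseparable, then $g=\pm f$.

### Part (iii)

Consider the Euler spline $\mathcal E_m=\sum_j(-1)^j\varphi_m(\cdot-j)$. It satisfies
$$\mathcal E_m(x+1)=-\mathcal E_m(x),\qquad \mathcal E_m(1-x)=(-1)^m\mathcal E_m(x).$$
So it vanishes at $0$ for even $m$, and at $1/2$ for odd $m$. Moreover, $\mathcal E_1(x)=2x-1$ on $[0,1]$, and $\mathcal E_m'=2\mathcal E_{m-1}$ for $m\ge2$. By induction, $\mathcal E_m$ is strictly monotone on $[0,1/2]$ and has no zero in $(0,1/2)$.

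Thus $\mathcal E_m^2$ is even, $1$-periodic, and strictly monotone on $[0,1/2]$. Put $\kappa=|\mathcal E_m(\theta)|$. The product $(\kappa+\mathcal E_m)(\kappa-\mathcal E_m)$ vanishes exactly on $Y$ and changes sign at each point of $Y$. By Lemma 5, $Y$ is not a phaseless sampling set for $V^\infty$.

Now define the exponentially decaying splines
$$f_\varepsilon=\kappa\sum_je^{-\varepsilon|j|}B_j,\qquad g_\varepsilon=\sum_j(-1)^je^{-\varepsilon|j|}B_j.$$
Since $|x-j|\le m+1$ whenever $B_j(x)\ne0$,
$$e^{2\varepsilon|x|}(f_\varepsilon^2-g_\varepsilon^2)\longrightarrow\kappa^2-\mathcal E_m^2\quad\text{uniformly on }\mathbb R\text{ as }\varepsilon\to0.$$
Fix $0<\eta<\min(\theta,\frac12-\theta)$. For small $\varepsilon$, the function $f_\varepsilon^2-g_\varepsilon^2$ has opposite signs at $y_n-\eta$ and $y_n+\eta$, for every $n$. Choose a zero $x_n$ between these two points. By Lemma 5, $E=\{x_n\}$ is not a phaseless sampling set for $V^0$. ∎

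### Sharpness in Theorem 1

In the last example, the intervals $(y_n-\eta,y_n+\eta)$ are disjoint and contain no integers. Hence $|\sigma(I)|$ is at most the number of non-integer endpoints of $I$. So $E$ satisfies (P1), the first two inequalities of (1), and the third with $-2$ in place of $-1$. Yet it is not a phaseless sampling set for $V^0$. ∎

### Proof of Corollary 4

If $\#\Gamma\le1$, then (P1) fails, and Lemmas 5 and 6 show that all three properties fail.

If $\#\Gamma\ge3$, then condition (a) of Theorem 2 holds. This gives all three properties.

Let $\#\Gamma=2$. Then $D^-(E)=2$, so (2) fails. If the two points sum to $1$, then $E=Y$ for some $\theta\in(0,1/2)$, and Theorem 3(i) and (iii) apply. Otherwise the two points have different distances to $\mathbb Z$. Choose $\theta$ strictly between these distances. Then $E$ strictly interlaces $Y$, and Theorem 3(ii) applies. ∎

## References

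1. W. Sun, *Local and global phaseless sampling in real spline spaces*, arXiv:1705.00836.
2. W. Sun, *Phaseless sampling and linear reconstruction of functions in spline spaces*, arXiv:1709.04779.
3. R. Li, B. Liu, Q. Zhang, *Global phaseless sampling in spline spaces with arbitrary knots* (as cited in arXiv:2605.07842).
4. Y. Chen, C. Cheng, Q. Sun, H. Wang, *Phase retrieval of real-valued signals in a shift-invariant space*, arXiv:1603.01592.
5. C. Cheng, J. Jiang, Q. Sun, *Phaseless sampling and reconstruction of real-valued signals in shift-invariant spaces*, arXiv:1702.06443.
6. C. Cheng, Q. Sun, *Stable phaseless sampling and reconstruction of real-valued signals with finite rate of innovations*, arXiv:1801.05538.
7. K. Gröchenig, *Phase-retrieval in shift-invariant spaces with Gaussian generator*, J. Fourier Anal. Appl. 26 (2020).
8. J. L. Romero, *Sign retrieval in shift-invariant spaces with totally positive generator*, arXiv:2005.08678.
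9. A. Baranov, Y. Belov, K. Gröchenig, *Complete interpolating sequences for the Gaussian shift-invariant space*, arXiv:2112.01248.
10. R. Balan, P. Casazza, D. Edidin, *On signal reconstruction without phase*, Appl. Comput. Harmon. Anal. 20 (2006), 345–356.
11. C. de Boor, S. Friedland, A. Pinkus, *Inverses of infinite sign regular matrices*, Trans. Amer. Math. Soc. 274 (1982), 59–68.
12. T. N. T. Goodman, *New bounds on the zeros of spline functions*, J. Approx. Theory 76 (1994), 123–130.
13. E. Giné, C. S. Güntürk, W. R. Madych, *On the periodized square of $L^2$ cardinal splines*, Experiment. Math. 20 (2011), 177–188.
14. L. L. Schumaker, *Spline Functions: Basic Theory*, 3rd ed., Cambridge University Press, 2007.
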